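# Friction force on a vortex due to phonons in helium II beyond the Iordanskii law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal friction coefficient of a free vortex line is calculated in the phonon regime through order $T^7$, the known Iordanskii term being of order $T^5$. The liquid is described by an arbitrary short-range density functional, and no form is assumed for the scattering amplitude. Galilean and rotational invariance are shown to fix the elastic phase shifts, through third order in the wave number, in terms of the bulk sound dispersion and the energy of the vortex at rest. They yield corrections of order $T^7\ln^2T$, $T^7\ln T$ and $T^7$. Two further corrections arise from Kelvin waves. Phonon absorption by pairs of such waves increases the friction by a term of order $T^{13/2}|\ln T|^{-1/2}$, which is the leading correction as $T\to0$. The thermal roughness of the line decreases it by a term of order $T^7/|\ln T|$. All coefficients are given, and none is adjusted to friction data.

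## I. Introduction

A quantized vortex in helium II at zero temperature moves with the superfluid. At finite temperature it also exchanges momentum with the thermal excitations. For a line along the $z$ axis and transverse velocities, the resulting force per unit length is [1,2]

$$\mathbf F_d=D(\mathbf v_n-\mathbf v)+D'\,\hat{\mathbf z}\times(\mathbf v_n-\mathbf v),\tag{1}$$

where $\mathbf v$ is the velocity of the line and $\mathbf v_n$ that of the excitations reaching it. We shall be concerned with the longitudinal coefficient $D$. Rotons dominate it above about 0.6 K, where it has been measured [2,3]. In pure $^4$He below about 0.4 K it is due to phonons.

The phonon law goes back to Pitaevskii [4] and Iordanskii [5]:

$$D_I=\frac{76}{7}\,\frac{\zeta(5)(k_BT)^5}{\hbar^2m^2c^7},\tag{2}$$

where $m$ is the atomic mass and $c$ the sound velocity. It is the first Born approximation for a straight line. Cataldo and Jezek [6] derived a formula for $D$ that includes transitions between Landau levels of the vortex and reduces to Iordanskii's in the elastic limit. Their formula is of second order in a postulated amplitude, whose scale is fitted to Eq. (2). It therefore cannot determine the corrections to that equation.

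Several ingredients of those corrections have been studied separately. Elastic partial waves were discussed in Refs. [7–10]. Planar scattering beyond the Born approximation was treated for a classical vortex [11], for a vortex with a logarithmically large mass [12], and for an acoustic metric [13]. The frequency dependence of the planar drag was obtained in Ref. [14]. Fetter [15] found that vortex waves change the friction little, and Cataldo [16] modeled their spectrum by one effective frequency. The coupling of a phonon to two Kelvin quanta (kelvons) was derived by Kozik and Svistunov [17], and the corresponding absorption cross section by Horn, Nicolis and Penco [18]. To our knowledge, a systematic expansion of $D$ beyond Eq. (2) has not been given.

In the present paper we obtain that expansion, keeping every term through $T^7$. The main obstacle is that the $T^7$ term requires phase shifts of third order, which might be expected to depend on unknown dynamical properties of the core. We show that they do not.

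In the next section we calculate these phase shifts at arbitrary incidence, and then the two Kelvin-wave contributions. In Section III we perform the thermal averages, check the result, and apply it to the dilute Bose gas and to helium. Section IV contains the conclusions and the limitations of the treatment.

## II. The model

We describe the liquid by its density $\varrho$ and velocity potential $\Phi$, with the Hamiltonian

$$H=\int\tfrac12\varrho\,|\nabla\Phi|^2\,d^3r+F[\varrho].\tag{3}$$

The functional $F$ is smooth, of short range, and invariant under translations and rotations. It is otherwise arbitrary, and is understood to incorporate the short-distance quantum correlations. This covers the Gross–Pitaevskii theory as well as nonlocal functionals with a roton minimum [19]. We assume a stable axisymmetric vortex $\varrho_0(r)$ of circulation $h/m$, whose only zero-frequency modes are those generated by symmetries.

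Let $\rho$ be the bulk density, $\mu$ the chemical potential per unit mass, and $\xi=\hbar/mc$. The excess grand potential of the vortex per unit length, inside a large radius $R$, defines the core parameter $a$:

$$E(R)=\pi\rho\,(\hbar/m)^2\left[\ln(R/a)+\tfrac12\right].\tag{4}$$

Besides $\rho$, $c$ and $a$, the result will contain only the four numbers $u$, $g$, $g'$ and $\lambda$ defined by

$$u=\frac{d\ln c}{d\ln\rho},\qquad g=-\frac{d\ln a}{d\ln\rho},\qquad g'=\frac{dg}{d\ln\rho},\qquad \omega^2=c^2k^2(1+\lambda\xi^2k^2+\dots).\tag{5}$$

We set $\hbar=m=c=1$, measure $\varrho$ in units of $\rho$, and write

$$\tau=k_BT/mc^2,\qquad \alpha=m/\rho\xi^3,\qquad \zeta_2=\pi^2/6 .$$

The expansion is for $\tau\to0$ with the other parameters fixed.

The phonons are taken to have a long mean free path and to arrive with a drifting equilibrium distribution. The drift biases each process in proportion to the momentum $\Delta\mathbf P$ it transfers. For a line of length $L_z$ this gives

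$$D=\frac1{2\tau L_z}\sum W\,(\Delta P_x)^2,\tag{6}$$

where the sum runs over all processes and $W$ denotes their equilibrium rates. The elastic part takes the standard form [8,9]

$$D_{\rm el}=\frac1\tau\int\frac{d^3k}{(2\pi)^3}\,n(1+n)\,K^2\,\frac{v_g}{k}\sum_{\ell=-\infty}^{\infty}\sin^2(\delta_\ell-\delta_{\ell+1}).\tag{7}$$

Here $n$ is the Bose function, $v_g=d\omega/dk$, $K=k\sin\theta$ is the transverse wave number, and $\delta_\ell$ are the phase shifts.

*Static identities.* Put $l=\ln(R/a)$. Terms vanishing as $R\to\infty$ will be omitted. The mass deficit of the vortex is $2\pi N=\partial E/\partial\mu$. Using $d\rho/d\mu=\rho/c^2$ in Eq. (4), we have

$$2N=2\int_0^R(1-\varrho_0)\,r\,dr=l+g+\tfrac12,\qquad 2\,\partial_\mu N=(1-2u)\left(l+g+\tfrac12\right)+g+g'.\tag{8}$$

Let $F''=F_0+k_z^2F_2+\dots$ be the second variation of $F$ about the vortex, at axial wave number $k_z$. Rotational invariance implies

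$$\int_0^R\left(\varrho_0/r^2+\varrho_0'F_2\varrho_0'\right)r\,dr=l.\tag{9}$$

To see this, shear the vortex by $x\to x-\vartheta z$. Its energy per unit $z$ increases by $\pi\vartheta^2/2$ times the left side of Eq. (9).

The sheared state is also a rotated copy of the vortex, lengthened by a factor $1+\vartheta^2/2$ and compressed along one transverse axis by $1-\vartheta^2/2$. The lengthening adds $\vartheta^2E/2$. The compression turns the outer boundary into an ellipse and lowers the mean of $\ln R$ by $\vartheta^2/4$, which subtracts $\pi\vartheta^2/4$. The deformation of the profile costs nothing at this order, because the vortex is stationary and its flow is tangent to the boundary. The total is $\vartheta^2(E-\pi/2)/2=\pi\vartheta^2l/2$, which gives Eq. (9).

*The outer equation.* For perturbations $(\delta\varrho,\delta\Phi)=(\eta,-i\phi)\,e^{i(\ell\varphi+k_zz-st)}$, the equations of motion are

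$$-\nabla\cdot(\varrho_0\nabla\phi)-\sigma\eta=0,\qquad F''\eta-\sigma\phi=0,\qquad \sigma=s-\ell/r^2.\tag{10}$$

They are unchanged when $\ell$, $s$ and $\eta$ all change sign. We may thus take $\ell\ge0$, and obtain $\delta_{\pm\ell}$ from $s=\pm\omega$.

In the region $r\sim1/k$ we count $1/r$ as being of order $k$, and keep corrections through relative order $k^3$. Bernoulli's law gives $\varrho_0=1-1/2r^2$ and a local sound velocity $c_r^{-2}=1+u/r^2$, while $F''=c_r^2/\varrho_0-\lambda\nabla^2$. Eliminating $\eta$ and setting $\psi=[\varrho_0(1+\lambda\sigma^2)]^{1/2}\phi$, we obtain

$$\nabla^2\psi+\left(\sigma^2/c_r^2-\lambda\sigma^4+r^{-4}\right)\psi=0 .$$

With a dot denoting $d/d\ln r$, this reads

$$\ddot\psi+\left(K^2r^2-\nu^2+\beta r^{-2}\right)\psi=0,\tag{11}$$

$$\nu^2=\ell^2+2\ell s(1-2\lambda s^2)-us^2,\qquad \beta=1+\ell^2-2u\ell s .$$

The $\beta$ term is of second order, so it is needed only once.

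For $\ell\ne1$, substitution shows that to this accuracy the solution is

$$\psi=\mathcal C+\tilde\beta\,\frac{\mathcal C+\dot{\mathcal C}}{r^2},\qquad \tilde\beta=\frac{\beta}{4(\nu^2-1)},\qquad\tilde\nu^2=\nu^2-2\tilde\beta K^2,\tag{12}$$

where $\mathcal C$ is a cylinder function of order $\tilde\nu$ and argument $Kr$. For $\ell\ge2$ the core admixes the irregular solution only at order $k^{2\ell}$, so that

$$\delta_\ell=\tfrac\pi2(\ell-\tilde\nu)\qquad(\ell\ge2).\tag{13}$$

The two remaining waves must be matched to the core. For $1\ll r\ll1/k$, both the inner and the outer solutions are double series in $k$ and $r$, with coefficients polynomial in $\ln r$. It suffices to equate the terms of order $r^0$ in a radial flux. These may be evaluated at any radius, and we choose $r_*=2e^{-\gamma}/K$, where $\gamma$ is Euler's constant. We define

$$L=\ln(r/r_*),\qquad\Lambda=\ln(r_*/a),\qquad q=\tfrac12\sin^2\theta,\qquad\bar q=1-q .$$

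*The wave $\ell=0$.* The inner solution is $\phi=1+O(k^2)$, $\eta=s\,\partial_\mu\varrho_0+O(k^3)$. Integrating the first of Eqs. (10) gives

$$r\varrho_0\phi'=-K^2r^2/2-k_z^2N+s^2\partial_\mu N .$$

Outside, Eq. (12) gives $\phi=\mathcal C-\dot{\mathcal C}/4r^2$. We also have $\int_r^\infty J_0^2(Kr')\,dr'/r'=-L$ at small $Kr$. Hence the solution that tends to $J_0-\delta_0Y_0$ at infinity has

$$\dot{\mathcal C}=-K^2r^2/2+\tilde\nu^2L-2\delta_0/\pi .$$

Equating the two fluxes at $r_*$, we find

$$\frac2\pi\delta_0=\frac{K^2}4+k_z^2N-s^2\partial_\mu N .\tag{14}$$

There is no third-order term, since $\delta_0$ is even in $s$.

*The wave $\ell=1$.* Consider a rigid displacement of the vortex together with the Galilean boost that accompanies it:

$$\phi_T=1/r+sr,\qquad\eta_T=-\varrho_0'.\tag{15}$$

Differentiating the static equation gives $F_0\varrho_0'=r^{-3}$. The left sides of Eqs. (10), evaluated on the pair (15), are therefore

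$$k_z^2\varrho_0\phi_T\qquad\text{and}\qquad-s^2r-k_z^2F_2\varrho_0' .$$

Both are of second order at all distances, including inside the core. The true inner solution thus differs from Eq. (15) by $O(k^2)$.

As in Wigner's $2n+1$ rule, this is enough to determine the flux through third order. The system (10) is symmetric, and Green's identity gives

$$R\varrho_0(\phi_T\phi'-\phi\phi_T')=\int_0^R\left[k_z^2\varrho_0\phi_T^2+s^2r\varrho_0'+k_z^2\varrho_0'F_2\varrho_0'\right]r\,dr+O(k^4).$$

The surface term produced by $F''$, of the form $\lambda R(\eta_T\eta'-\eta\eta_T')$, has an $R^0$ part of order $k^4$ and has been dropped. All the integrals are known from Eqs. (8) and (9). In particular, $\int_0^Rr^2\varrho_0'\,dr=2N-\frac12$. Thus

$$R\varrho_0(\phi_T\phi'-\phi\phi_T')=(s^2+k_z^2)\,l+gs^2+sk_z^2\left(R^2-l-g-\tfrac12\right).\tag{16}$$

This is the step that removes every dynamical property of the core from the problem.

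At $R=r_*$, the $R^0$ part of Eq. (16) is $2s^2M-s^3U$, where

$$M=\bar q\Lambda+g/2,\qquad U=(1-2q)\left(\Lambda+g+\tfrac12\right).\tag{17}$$

Up to a common constant factor, the trial function and the solution have the expansions

$$\psi_T=sr+\frac{B_T}{r}-\frac1{4r^3},\qquad \psi=Ar+\frac Br-\frac{K^2s}{8}r^3-\frac1{4r^3}+\dots$$

Here $B_T=1-s/4-\lambda s^2$, and the $r^{\pm3}$ terms of $\psi$ follow from Eq. (11). The functions $A=s+\hat A$ and $B$ are polynomials in $L$, and we normalize $\psi$ so that $B(r_*)=B_T$. At $r_*$, Eq. (16) becomes

$$(1-s/4)(2\hat A+\dot A)+s\dot B+\tfrac3{16}K^2s=2s^2M-s^3U.\tag{18}$$

The $r^{1}$ terms of Eq. (11) give $\dot A=\bar qs^2$ at second order. Its $r^{-1}$ terms give

$$\ddot B-2\dot B+(1-\nu^2)B-K^2/4+\beta A=0 .$$

Therefore, at second order,

$$\hat A=s^2(M-\bar q/2),\qquad\dot B=s^2(M+\bar q/4-u/2).\tag{19}$$

Equation (18) then supplies $2\hat A+\dot A$ through third order.

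To reach the far field, write $\psi\to\mathcal N(J_\nu-\tan\chi\,Y_\nu)$ and $\epsilon=\nu-1$, so that $\delta_1=\chi-\pi\epsilon/2$. At small argument,

$$J_\nu\simeq\frac{Kr}2\,\frac{e^{\epsilon L-\zeta_2\epsilon^2/2}}{1+\epsilon}\left(1-\frac{K^2r^2}8\right),$$

$$Y_\nu\simeq-\frac{2\,e^{-\epsilon L+\zeta_2\epsilon^2/2}}{\pi Kr}+\frac{Kr}{2\pi}\left[2L-1+\epsilon\left(1-L-\frac{\pi^2}2\right)\right].$$

Let $[f,\psi]=f\dot\psi-\psi\dot f$. At $r_*$, the $r^0$ parts of the two Wronskians are $[Y_\nu,\psi]=-2\mathcal A/\pi K$ and $[J_\nu,\psi]=-K\mathcal B/2$, with

$$\mathcal A=\left(1+\tfrac12\zeta_2s^2\right)\left[(2+\epsilon)A+\dot A\right]-\tfrac14(\pi^2-1)K^2s,$$

$$\mathcal B=\left(1-\epsilon+s^2-\tfrac12\zeta_2s^2\right)\left[(2+\epsilon)B-\dot B\right]+\tfrac3{16}K^2 .$$

Inserting Eqs. (18) and (19), with $\epsilon=s-(1+u)s^2/2$, we obtain

$$\frac{\mathcal A}{2s}=1+s\left(M+\tfrac12\right)+\frac{s^2}2\left[\frac M2-U+\zeta_2-\frac54+q\left(\frac78-3\zeta_2\right)\right],$$

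$$\frac{\mathcal B}2=1-\frac{3s}4+\frac{s^2}2\left[u+\frac32-\zeta_2-2\lambda-M+\frac{5q}8\right].\tag{20}$$

For $f=J_\nu$ or $Y_\nu$, Eq. (11) gives $d[f,\psi]/dL=-\beta r^{-2}f\psi$. We integrate both relations out to infinity, use $[J_\nu,Y_\nu]=2/\pi$, and eliminate $\mathcal N$. The result is

$$\tan\chi=\frac{\pi K^2}4\,\frac{\mathcal B}{\mathcal A}\left(1-2\pi K^2I_2\right)+\frac\pi2\beta K^2I_1 .\tag{21}$$

Here $I_1$ and $I_2$ are the $x^0$ parts of $\int_x^\infty x^{-3}J_\nu^2\,dx$ and $\int_x^\infty x^{-3}J_1Y_1\,dx$ at $x=Kr_*$. They follow by analytic continuation of the Weber–Schafheitlin integrals

$$\int_0^\infty\frac{J_\nu^2}{x^3}\,dx=\frac1{4\nu(\nu^2-1)},\qquad\int_0^\infty x^{z-1}J_1Y_1\,dx=-\frac{\Gamma(\frac z2)\,\Gamma(1+\frac z2)}{2\sqrt\pi\,\Gamma(\frac{1+z}2)\,\Gamma(2-\frac z2)} .$$

Subtracting the integrals of the small-$x$ series from $0$ to $Kr_*$ cancels the poles at $\nu=1$ and $z=-2$, and leaves

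$$I_1=\frac1{16}+\frac\epsilon8\left(\zeta_2-\frac54\right),\qquad I_2=\frac1{8\pi}\left(\zeta_2+\frac34\right).$$

Equations (20) and (21) now yield

$$\chi=\frac{\pi K^2}{4s}\left[1-s(1+M)+s^2(V-\lambda)\right],\qquad V=M^2+M+\frac U2+\frac u4+\frac{11}8-\frac q2-\frac{\zeta_2}2\bar q^2 .\tag{22}$$

*The elastic cross section.* Using $\omega=k(1+\lambda k^2/2)$ and $v_g=1+3\lambda k^2/2$, we may collect Eqs. (13), (14) and (22) as

$$\delta_{\pm\ell}=\frac\pi2\left[\pm\frac{k}{v_g}\,d^{(1)}_\ell+k^2d^{(2)}_\ell\pm k^3d^{(3)}_\ell\right].\tag{23}$$

The coefficients are

$$d_0^{(1)}=d_0^{(3)}=0,\qquad d_0^{(2)}=(u-q)(\Lambda+g)+\tfrac12(u-g-g'),$$

$$d_1^{(1)}=-\bar q,\qquad d_1^{(2)}=\tfrac12(1+u)-q(1+M),\qquad d_1^{(3)}=-\tfrac12(1+u)+qV,$$

$$d_\ell^{(1)}=-1,\qquad d_\ell^{(2)}=\frac{1+u}{2\ell}+\frac{q\,(\ell^2+1)}{2\ell(\ell^2-1)}\qquad(\ell\ge2),$$

$$d_2^{(3)}=-\frac{1+u}8-q\left(\frac{55}{72}+\frac u3\right).$$

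The coefficients $d_\ell^{(3)}$ with $\ell>2$ are not needed, since they multiply $d^{(1)}_\ell-d^{(1)}_{\ell+1}$ or $d^{(1)}_{\ell-1}-d^{(1)}_{\ell}$, which vanish. Odd orders cancel between $\ell$ and $-\ell-1$, and hence

$$\sum_\ell\sin^2(\delta_\ell-\delta_{\ell+1})=\frac{\pi^2}2\left[\frac{k^2}{v_g^2}\,(q^2+\bar q^2)+k^4P+\dots\right],\tag{24}$$

$$P=\sum_{\ell\ge0}\left(d_\ell^{(2)}-d_{\ell+1}^{(2)}\right)^2-2(1-2q)\,d_1^{(3)}-2q\,d_2^{(3)}-\frac{\zeta_2}2(q^4+\bar q^4).$$

By partial fractions, the terms $\ell\ge2$ of the last sum add up to

$$(1+u)^2\left(\frac{\zeta_2}2-\frac{13}{16}\right)+(1+u)\,q\left(\frac{10}3-2\zeta_2\right)+q^2\left(\frac{5\zeta_2}2-\frac{65}{16}\right).$$

With $G=ug-(1+g+g')/2$, we arrive at $P=P_2\Lambda^2+P_1\Lambda+P_0$, where

$$\begin{aligned}
P_2={}&u^2-2q+(9-2u)q^2-12q^3+6q^4,\\
P_1={}&2uG+\left(\tfrac32u-ug-2g-\tfrac72\right)q+\left(\tfrac12u+7g-2G+\tfrac{40}3\right)q^2-\left(4g+\tfrac{77}6\right)q^3,\\
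P_0={}&G^2-\tfrac34u^2-\tfrac12u+\tfrac14+\left[G(2-g)+\tfrac38u-\tfrac14ug-\tfrac12g^2-\tfrac94g-\tfrac{19}8\right]q\\
&+\left(\tfrac32g^2+\tfrac{77}{12}g+\tfrac53u+\tfrac{323}{36}\right)q^2-4(1+g)q^3\\
&+\zeta_2\left[\tfrac12u^2+u+(1-2u)q-\tfrac92q^2+7q^3-3q^4\right].
\end{aligned}\tag{25}$$

*Absorption by kelvon pairs.* We now let the line fluctuate. Inserting the decaying solution $\phi=pK_1(pr)$, with $p=|k_z|$ and $K_1$ a modified Bessel function, in Eq. (16) gives $s=-\varpi_p$ at leading order. Here

$$\varpi_p=\tfrac12p^2\left[\ln(2/pa)-\gamma\right]\tag{26}$$

is the familiar Kelvin spectrum [1].

One kelvon cannot absorb a phonon, because $|d\varpi_p/dp|<c$. A phonon can, however, create two kelvons of nearly opposite momenta, with $2\varpi_p=k$ and $p\gg k$. The complex displacement of the line is

$$Z=X+iY=(\alpha/\pi L_z)^{1/2}\sum_p\hat b_p\,e^{ipz}.$$

Advection by the phonon adds $SZ^*$ to $\partial_tZ$, where $S=\frac12(\partial_x+i\partial_y)^2\Phi$ is the local strain rate. This corresponds to the coupling

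$$\tfrac i2\sum_pS\,\hat b_p^\dagger\hat b_{-p}^\dagger+{\rm H.c.}$$

For one phonon in a volume $\mathcal V$, we have $|S|^2=\alpha K^4/8k\mathcal V$. The golden rule, applied to absorption minus emission, gives the relaxation rate of the phonon occupation:

$$\Gamma_{\mathbf k}=\frac{L_z}{\mathcal V}\,\frac{\alpha K^4}{16k\,\varpi_p'}\,\coth\frac k{4\tau}.\tag{27}$$

At zero temperature this is the process of Refs. [17,18]. The same matrix element reproduces the kelvon decay rate, Eq. (24), of Ref. [17].

By Eq. (6), these processes add $\sum_{\mathbf k}n(1+n)k_x^2\Gamma_{\mathbf k}/\tau L_z$ to $D$. Let $\langle\cdot\rangle$ denote the normalized average over $k$ with weight $k^5n(1+n)$. Since $\sin^6\theta$ averages to $16/35$, the contribution relative to $D_I$ is

$$\Delta_{\rm pair}=\frac{3\alpha}{38\pi^2}\left\langle\frac{k^2\coth(k/4\tau)}{\varpi_p'}\right\rangle_{2\varpi_p=k}.\tag{28}$$

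*Thermal roughness.* Kelvin waves with $p\sim k$ are slow compared with the phonons and are classically occupied. Each transverse component of the displacement $\mathbf X(z)$ then has the spectrum $\mathcal G(p)=\alpha\tau/2\pi\varpi_{|p|}$.

For a slowly evolving line of any shape, the Born probability of scattering through an angle $\Theta$, with momentum transfer $\mathbf Q$, is proportional to [4,20]

$$\frac{\cos^2\Theta}{Q^4}\,\left|(\mathbf k\times\mathbf k')\cdot\mathbf T\right|^2,\qquad\mathbf T=\int dz\,(\mathbf X',1)\,e^{-iQ_zz-i\mathbf Q_\perp\cdot\mathbf X}.$$

We average over the azimuth of $\mathbf k$ about $\mathbf Q$, using $\mathbf Q\cdot\mathbf T=0$. The two solid angles then combine into a measure proportional to $d^3Q/Q$. The phonons of wave number $k$ thus contribute to Eq. (6) in proportion to

$$\int_{Q<2k}\frac{d^3Q}{Q^3}\,f\!\left(\frac Q{2k}\right)Q_\perp^2\,\mathcal S(\mathbf Q),\qquad f(y)=(1-y^2)(1-2y^2)^2,\tag{29}$$

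where $\mathcal S$ is the thermal average of $|\mathbf T|^2/L_z$. To first order in $\mathcal G$,

$$\mathcal S=2\pi\delta(Q_z)+(2Q_z^2+Q_\perp^2)\,\mathcal G(Q_z)-\delta(Q_z)\,Q_\perp^2\int_{-\infty}^{\infty}\mathcal G\,dp .$$

The first term contributes $8\pi^2k\,(38/105)$ to Eq. (29) and corresponds to $D_I$. Integrating the other two over $\mathbf Q_\perp$ gives $-4\pi(2k)^3\int_0^\infty\mathcal G(p)\,h(p/2k)\,dp$, with

$$h(t)=\int_0^1f(y)\,\min\left(y^2,\,t^4/y^2\right)dy\ \ge0 .$$

Since $h\propto t^3$ at small $t$, the infrared divergences of the two terms cancel. The relative contribution is

$$\Delta_{\rm rough}=-\frac{105\,\alpha\tau}{19\pi^2}\left\langle k^2\int_0^{\sqrt\tau}\frac{dp}{\varpi_p}\,h\!\left(\frac p{2k}\right)\right\rangle .\tag{30}$$

Changing the upper limit by a constant factor alters this only at order $\tau^{5/2}$. The averages in Eqs. (28) and (30) are understood to stop at $k\sim\sqrt\tau$, which omits an exponentially small part.

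*Order of the omitted terms.* The remaining processes can be ordered by power counting, up to logarithms.

- For kelvons with $p\sim\tau$, both $k^2\overline{X^2}$ and $\overline{X'^2}$ are $O(\alpha\tau^2)$. The second order in $\mathcal G$ is therefore $O(\tau^4)$.
- Kelvons with $p\sim\tau^{1/2}$ are merely translated by a uniform flow. A phonon of velocity amplitude $v$ acts on them only through its strain and density, with a coupling $O(kv)$ per mode. Two such couplings, with an energy denominator $k$ and $O(\tau^{1/2})$ modes per unit length, give an elastic amplitude $k\tau^{1/2}v^2$. The Born amplitude is of order $v^2/\alpha k$, so the relative change is $O(\alpha\tau^{5/2})$. Real two-phonon processes involving these kelvons are quadratic in such amplitudes and are smaller still.
- Core and compressibility corrections to Eq. (27) are of relative order $p^2\sim\tau$. Each additional kelvon in the absorption process costs the slope variance $\alpha\tau^{3/2}$.
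- Each additional thermal phonon costs $\alpha\tau^4$. The next term of Eq. (24) is also of relative order $\tau^4$.

Gathering the three contributions, and writing $D_{\rm el}=D_I(1+\Delta_{\rm el})$, we obtain the main result of this paper:

$$\boxed{\,D=D_I\left[1+\Delta_{\rm pair}+\Delta_{\rm el}+\Delta_{\rm rough}+O(\tau^{5/2})\right]\,}\tag{31}$$

where the remainder may carry powers of $\ln\tau$.

## III. Results

We first evaluate $\Delta_{\rm el}$ from Eqs. (7), (24) and (25). The leading angular integral is

$$\int_0^1\sin^2\theta\,(q^2+\bar q^2)\,d\cos\theta=\frac{38}{105}.$$

It gives $D_I=\frac{76}7\zeta(5)\tau^5$, so Eq. (2) is recovered with no fitted scale. On changing to $\omega$ as the integration variable, the dispersion multiplies this term by $k^5/\omega^5v_g^2=1-\frac{11}2\lambda\omega^2$.

For the term in $P$ we need the moments

$$\frac{105}{38}\int_0^1q^j\sin^2\theta\,d\cos\theta=\frac{35}{19},\ \frac{14}{19},\ \frac6{19},\ \frac8{57},\ \frac{40}{627}\qquad(j=0,\dots,4).$$

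The logarithm is $\Lambda=\ln(2/ka)-\gamma-\ln\sin\theta$. Let $\Psi$ be the digamma function. With the weight $q^j\sin^2\theta$, the quantity $-\ln\sin\theta$ has mean $\frac12[\Psi(j+\frac52)-\Psi(j+2)]$ and variance $\frac14[\Psi'(j+2)-\Psi'(j+\frac52)]$. With the weight $k^7n(1+n)$, the quantity $\ln(k/\tau)$ has mean $\Psi(8)+\zeta'(7)/\zeta(7)=2.0097$ and variance $0.1375$. It follows that

$$\Delta_{\rm el}=\frac{42\,\zeta(7)}{\zeta(5)}\,\tau^2\left[b_2(\mathcal L^2+0.1375)+b_1\mathcal L+b_0-\frac{11}2\lambda\right],\qquad\mathcal L=\ln\frac{0.1505\,\hbar c}{k_BT\,a},\tag{32}$$

where

$$\begin{aligned}
b_2={}&\tfrac{35}{19}u^2-\tfrac{12}{19}u+\tfrac{14}{209},\\
b_1={}&(3.684u-0.632)\,G+0.516u^2+1.179u-0.737ug+0.175g-0.202,\\
b_0={}&1.842G^2+(1.432+0.516u-0.737g)\,G+0.241u^2+0.589u\\
&-0.251ug+0.105g^2-0.209g+1.101 .
\end{aligned}\tag{33}$$

The decimals are rounded values of the closed expressions just described. The coefficient $b_2$ depends only on the Grüneisen parameter $u$. Its discriminant is negative, so it is positive for every equation of state.

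The Kelvin-wave terms also have simple limits. In Eq. (28), $\varpi_p'\simeq[\frac k2\ln(1/\tau)]^{1/2}$. We expand

$$n(1+n)\coth(k/4\tau)=\sum_{j\ge2}\lfloor j^2/4\rfloor\,e^{-jk/2\tau}$$

and integrate term by term, which gives

$$\Delta_{\rm pair}\sim\frac{4\,\Gamma(\frac{15}2)}{95\pi^2\zeta(5)}\left[\zeta(\tfrac{11}2)-(1-2^{-15/2})\,\zeta(\tfrac{15}2)\right]\frac{\alpha\tau^{3/2}}{\sqrt{\ln(1/\tau)}}=0.192\,\frac{\alpha\tau^{3/2}}{\sqrt{\ln(1/\tau)}} .\tag{34}$$

In Eq. (30), $\varpi_p\simeq\frac12p^2\ln(1/\tau)$ and $\int_0^\infty h(t)\,dt/t^2=1/9$, so that

$$\Delta_{\rm rough}\sim-\frac{70\,\zeta(6)}{19\pi^2\zeta(5)}\,\frac{\alpha\tau^2}{\ln(1/\tau)}=-0.366\,\frac{\alpha\tau^2}{\ln(1/\tau)} .\tag{35}$$

These two limits are approached only logarithmically, and the accuracy of Eq. (31) requires the full Eqs. (28) and (30). Equation (34) shows that the first departure from the Iordanskii law is inelastic and positive, with a half-integer power of the temperature.

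The third-order phase shift (22) can be checked independently on the Chaplygin gas, $c\propto1/\rho$, whose flows are related to minimal surfaces [21]. Its vortex profile is $\varrho_0=r/\sqrt{1+r^2}$, for which $u=g=-1$, $\lambda=0$ and $a=\frac12$. With $r=\sinh y$ and $w=\phi\tanh y$, Eqs. (10) become exactly

$$w_{yy}+\left[K^2\cosh^2y+2\,{\rm sech}^2y-(\ell+s)^2\right]w=0 .$$

For $\ell=1$ and $K=0$, the solution that reduces to the translation mode is

$$w=(\nu-\tanh y)\,e^{\nu y}+(\nu+\tanh y)\,e^{-\nu y},\qquad\nu=1+s .$$

Matching it to Eq. (12) at generic $\nu$ gives, to lowest order in $K$,

$$\chi=\frac{\pi K^2}{8s}\left[\frac{(1+s/2)\,(K/4)^{2s}}{(1+s)\,\Gamma(1+s)^2}+\frac{1+s+s^2/2}{(1+s)(1+s/2)}\right].$$

Its expansion in $s$ is

$$\chi=\frac{\pi K^2}{4s}\left[1-s\left(\Lambda+\frac12\right)+s^2\left(\Lambda^2+\frac\Lambda2+\frac58-\frac{\zeta_2}2\right)\right],$$

which coincides with Eq. (22) at $q=0$, including the constant.

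For the dilute Bose gas all the inputs are known: $u=g=\frac12$, $g'=0$, $\lambda=\frac14$, and $a=0.797\,\xi$ from the vortex energy of Ref. [22]. Then

$$\Delta_{\rm el}=\tau^2\left(8.65\,\mathcal L^2-7.54\,\mathcal L-9.45\right),\qquad\mathcal L=\ln(0.189/\tau).\tag{36}$$

For helium at saturated vapor pressure, $mc^2/k_B=27.3$ K, $\alpha\simeq155$, $u=2.84$ [23] and $a\simeq0.8$ Å [1]. The large value of $u$ gives $b_2=13.1$. The $\mathcal L^2$ term of Eq. (32) alone then amounts to about 9% of $D_I$ at 0.1 K and 23% at 0.2 K. At the latter temperature, Eqs. (34) and (35) are of order 1% and 0.1%. A numerical value for the whole correction also requires $g$ and $g'$, that is, the pressure dependence of the core parameter, and we do not attempt one here.

Finally, we compare with the Landau-level model of Ref. [6]. For a linear spectrum, that model gives exactly $D_I$ when the cyclotron frequency $\Omega$ vanishes. For fixed $\Omega>0$, its friction integral behaves as $\Omega^2T^3$ when $k_BT\ll\hbar\Omega$, a term which is absent from Eq. (31).

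Vortex inertia does appear in the present calculation, through the terms $1-sM+s^2M^2$ of Eq. (22). At normal incidence they correspond to a mass $\pi\rho\xi^2(\Lambda+g)$ per unit length. This is the logarithmic mass of Ref. [24], cut off at the phonon wavelength as in Ref. [25]. Its cyclotron frequency, of order $1/M$, lies far above the thermal range as $T\to0$. The internal transitions that matter at low temperature are those of the Kelvin waves.

## IV. Summary and conclusions

We have extended the low-temperature expansion of the longitudinal friction on a vortex line from order $T^5$ through order $T^7$. The result, Eq. (31), contains three corrections to the Iordanskii law:

(i) Absorption and emission of phonons by kelvon pairs, Eq. (28). This term is positive and is the leading correction as $T\to0$.

(ii) Elastic scattering beyond the Born approximation, Eq. (32). Its squared logarithm has a positive coefficient fixed by the Grüneisen parameter, and its other terms are fixed by the sound dispersion and the static vortex energy.

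(iii) Scattering from the thermally roughened line, Eq. (30), which reduces the friction.

The derivation is a matched asymptotic expansion, and the size of its remainder rests on power counting rather than on a rigorous bound. It applies to Hamiltonians of the form (3), so explicit current-dependent (backflow) terms are not included. Rotons and $^3$He impurities are also outside its scope, and we make no comparison with measured friction. Within these limits, the phonon friction through order $T^7$ is determined by the bulk sound spectrum and the energy of a vortex at rest.
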